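\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\sK}{\mathsf K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{The Erd\H os--Kleitman matching problem for almost all residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $e(n,s)$ be the maximum number of edges in an $n$-vertex hypergraph, with edges of arbitrary sizes, that has no matching of size $s$. Write $n=(m+1)s-\ell$ with $1\le\ell\le s$. For every $\eps>0$ and all $s\ge s_0(\eps)$, we determine $e(n,s)$ and all extremal hypergraphs whenever $m\ge1$ and $\ell\le(1-\eps)s$. The bound $s_0$ does not depend on $n$. Thus, for each large $s$, the problem is solved on all but an $\eps$-fraction of the residue classes of $n$ modulo $s$. In particular, this proves a conjecture of Frankl and Kupavskii for all sufficiently large $s$ and all $n$.
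\end{abstract}

\section{Introduction}
A \emph{hypergraph} on $[n]=\{1,\dots,n\}$ is a family $H$ of non-empty subsets of $[n]$, called \emph{edges}. It is an \emph{$m$-graph} if every edge has size $m$. A \emph{matching} is a collection of pairwise disjoint edges, and $\nu(H)$ is the largest size of a matching in $H$.

Erd\H os~\cite{Erdos} conjectured that, for $n\ge m\ell$, the largest $m$-graph on $[n]$ with no matching of size $\ell$ is one of
\begin{equation}\label{eq:models}
\cC_1=\Bigl\{A\in\tbinom{[n]}m:A\cap[\ell-1]\ne\varnothing\Bigr\}
\qquad\text{and}\qquad
\cC_2=\tbinom{[m\ell-1]}m .
\end{equation}
See~\cite{Frankl,LM,AFHRRS} for some of the earlier work. Recent progress has come from tail inequalities for sums of nonnegative random variables~\cite{VT,Fu}. For fixed $m$ and large $\ell$, Cao, Liu and Zhang~\cite{CLZ} proved the conjecture for $n\ge(m+1)\ell$, and Chi, Sun and Wang~\cite{CSW} proved it for all $n$. With the same tools, Guo, Kan, Lu and Yuan~\cite{GKLY} found the sharp Ore-degree condition for a matching of a given size. In these results the edge size is fixed.

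Erd\H os also asked what happens when the edge sizes are not restricted at all. Let
\[
e(n,s)=\max\{|H|: H\text{ is a hypergraph on }[n]\text{ with }\nu(H)<s\},
\]
and call a hypergraph \emph{extremal} if it attains this maximum. For $n\ge s$, allowing the empty edge does not change the value, since that edge can be replaced by any non-edge. In 1968, Kleitman~\cite{Kleitman} determined $e(n,s)$ for $n\equiv0,-1\pmod s$. The class $n\equiv-2\pmod s$ was settled by Quinn~\cite{Quinn} for $s=3$ and by Frankl and Kupavskii~\cite{FK,FK34} in general.

Write $n=(m+1)s-\ell$ with $m\ge1$ and $1\le\ell\le s$, and define
\[
P=\{A\subseteq[n]:|A|+|A\cap[\ell-1]|\ge m+1\},\qquad
P'=\cC_2\cup\{A\subseteq[n]:|A|\ge m+1\}.
\]
We have $\nu(P)<s$ because $n+\ell-1<(m+1)s$. We have $\nu(P')<s$ because a matching of size $s$ in $P'$ would need $\ell$ edges of size $m$. Frankl and Kupavskii introduced $P$ and made the following conjecture.

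\begin{conjecture}[Frankl--Kupavskii~\cite{FK}]\label{conj:FK}
Let $s\ge2$, $m\ge1$, $1\le\ell\le\lceil s/2\rceil$ and $n=(m+1)s-\ell$. Then $e(n,s)=|P|$.
\end{conjecture}

They proved that $e(n,s)=|P|$ for $m=1$ and for $s\ge\ell m+3\ell+3$. Kupavskii and Sokolov~\cite{KS} solved the problem for $n\le3s$, where $P'$ is one of the extremal hypergraphs. Chi and Wang~\cite{CW} proved Conjecture~\ref{conj:FK}, in a somewhat wider range of $\ell$, for fixed $m$ and $s$ large in terms of $m$. All of these results bound $n$ in terms of $s$. To our knowledge, for fixed $s\ge4$ and large $n$ the value of $e(n,s)$ was known only in the three residue classes above.

We determine it in almost all residue classes.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there exists $s_0=s_0(\eps)$ such that the following holds for all integers $s\ge s_0$, $m\ge1$ and $1\le\ell\le(1-\eps)s$. If $n=(m+1)s-\ell$, then
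\[
e(n,s)=\max\{|P|,|P'|\},
\]
and every extremal hypergraph is isomorphic to $P$ or $P'$. If $m=1$ or $(\ell/s)^{m-1}<3/5$, then every extremal hypergraph is isomorphic to $P$.
\end{theorem}

The last condition holds whenever $m\ge1+1/\eps$, and also whenever $\ell\le\lceil s/2\rceil$ and $s$ is large.

\begin{corollary}
There is an absolute constant $s_0$ such that Conjecture~\ref{conj:FK} holds for all $s\ge s_0$ and all $m\ge1$.
\end{corollary}

Our proof uses compactness and gives no explicit $s_0$, so the conjecture remains open for small $s$. Some restriction on $\ell$ in Theorem~\ref{thm:main} is necessary. To see this, let $c=s-\ell$, and suppose that $s$ is large, $1\le c\le s/(100\log s)$ and $m\ge s$. Put $j=\lceil\log s\rceil$, fix a set $X$ of $jc+1$ vertices, and take as edges all $A$ with $|A|-|A\cap X|/j\ge m$. There are no $s$ disjoint edges, since $n-|X|/j<sm$. A non-edge of size $m+i$ has at least $ij+1$ vertices in $X$. The proportion of such $(m+i)$-sets is at most $(em|X|/n)^{ij+1}\le0.03^{ij+1}$, and $\binom n{m+i}\le s^i\binom nm$. Hence there are at most $(0.03+o(1))\binom nm$ non-edges, whereas $P$ and $P'$ each have more than $\frac13\binom nm$.

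\medskip
\noindent\textbf{Proof strategy.}
The main difficulty is that $m$ may be much larger than $s$, so fractional matchings cannot be rounded by the usual nibble. We work in $L^2$ on the family of $m$-sets, where all our estimates are independent of $m$.

Suppose first that the $m$-edges of an extremal hypergraph are far from both $\cC_1$ and $\cC_2$. Following the use of approximate fractional covers and compactness in~\cite{CLZ,CSW,GKLY}, we obtain a large fractional matching of bounded density. For unbounded $m$ this needs the equality case of a tail inequality for infinitely divisible laws (Section~\ref{sec:tail}). A random greedy process then shows that $\ell+\Omega(s)$ random disjoint $m$-sets are all edges with probability $e^{-O(s)}$ (Section~\ref{sec:count}). By a Brascamp--Lieb inequality, the probability that they cannot be completed to a matching of size $s$ is only $s^{-\Omega(s)}$ (Section~\ref{sec:complete}). This is a contradiction (Section~\ref{sec:nonext}).

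Near $\cC_1$ we repeat this comparison at the scale of $|H\setminus P|$, which gives the exact result. The structure $\cC_2$ arises only for bounded $m$ (Section~\ref{sec:ext}).

\smallskip
We use the following notation. The family of edges of size $r$ in $H$ is $H_r$. For a family $\cA$ of $r$-sets, $d_W(\cA)=|\cA\cap\binom Wr|/\binom{|W|}r$, and we omit $W$ when it is the whole ground set. The \emph{shadow} $\partial\cA$ consists of the $(r-1)$-sets contained in a member of $\cA$. Norms $\|\cdot\|$ are $L^2$-norms for the uniform probability measure, and logarithms are natural.

\section{Preliminaries}\label{sec:prelim}

A hypergraph on an ordered set is \emph{shifted} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. For $i<j$, the shift $S_{ij}$ replaces each edge $A$ with $j\in A$, $i\notin A$ by $(A\setminus\{j\})\cup\{i\}$, unless this set is already an edge. Shifts preserve $|H|$ and do not increase $\nu(H)$, and finitely many of them make $H$ shifted~\cite{Shift}. In an extremal hypergraph every superset of an edge is an edge, since adding such a set does not increase $\nu$.

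Let $|W|=w\ge3r$. A function on $\binom Wr$ is \emph{linear} if it has the form $A\mapsto\sum_{v\in A}x_v$. Every function $\varphi$ has an orthogonal decomposition $\varphi=\E\varphi+\varphi_1+\varphi_2$, where $\varphi_1$ is linear with mean zero and $\varphi_2$ is orthogonal to all linear functions. Let $\sK\varphi(A)$ be the average of $\varphi$ over $\binom{W\setminus A}r$. The eigenvalues of the Kneser graph~\cite{Lovasz} give
\begin{equation}\label{eq:kneser}
\sK\varphi_1=-\kappa\varphi_1,\qquad \|\sK\varphi_2\|\le\kappa^2\|\varphi_2\|,\qquad\text{where }\kappa=\frac r{w-r}.
\end{equation}
In particular, two random disjoint $r$-sets both lie in a family of density $f$ with probability at most $f^2+\kappa^2f(1-f)$. So if $Z$ counts the members of this family among $b$ uniformly random disjoint $r$-sets, then
\begin{equation}\label{eq:var}
\Var Z\le2bf(1-f).
\end{equation}

The next inequality is due to Carlen, Lieb and Loss~\cite{CLL} for single positions and to Barthe, Cordero-Erausquin, Ledoux and Maurey~\cite{BCLM} in general. We recall the semigroup proof.

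\begin{lemma}\label{lem:BL}
Let $h_1,\dots,h_b$ be nonnegative functions of a uniformly random ordering of a finite set, depending on pairwise disjoint sets of positions. Then $\E\prod_ih_i\le\prod_i\|h_i\|$.
\end{lemma}

\begin{proof}
We may assume that $h_i>0$. Let $\mathcal Lu=\sum_\pi(u^\pi-u)$, where $\pi$ runs over the transpositions of two positions, and let $u_i=e^{t\mathcal L}(h_i^2)$. Then $u_i$ depends on the same positions as $h_i$, so each $\pi$ changes at most two of the $u_i$. Put $F=\prod_i\sqrt{u_i}$. Since $(x+y)/2\ge\sqrt{xy}$,
\[
\frac d{dt}\E F=\sum_\pi\E\Bigl[F\sum_i\frac12\Bigl(\frac{u_i^\pi}{u_i}-1\Bigr)\Bigr]\ge\sum_\pi\E[F^\pi-F]=0 .
\]
Now compare $t=0$ with $t\to\infty$.
\end{proof}

We also need the following three results.

\begin{theorem}[{Chi--Sun--Wang~\cite[Theorem 1.2]{CSW}}]\label{thm:CSW}
Let $m\ge1$ and $0\le x\le1/m$. If $Y_1,\dots,Y_m$ are i.i.d.\ nonnegative random variables with mean at most $x$, then
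\[
\Prob(Y_1+\dots+Y_m\ge1)\le\max\{1-(1-x)^m,(mx)^m\}.
\]
If equality holds, their law is $(1-x)\delta_0+x\delta_1$ or $(1-mx)\delta_0+mx\delta_{1/m}$.
\end{theorem}

\begin{theorem}[{see~\cite[Chapter 15]{Kallenberg}}]\label{thm:array}
Let $S_j$ be a sum of $m_j$ independent copies of $Y_j$, where $m_j\to\infty$. If $S_j\to S$ in distribution, then $Y_j\to0$ in probability, $S$ is infinitely divisible, and $m_j\Prob(Y_j\in\cdot\,)$ converges vaguely on $\mathbb R\setminus\{0\}$ to the L\'evy measure of $S$.
\end{theorem}

\begin{theorem}[Daykin--H\"aggkvist~\cite{DH}]\label{thm:DH}
Let $m\ge2$ divide $w$. An $m$-graph on $w$ vertices with minimum vertex degree at least $(1-1/m)\binom{w-1}{m-1}$ has a perfect matching.
\end{theorem}

\section{A tail inequality}\label{sec:tail}

The bound in the next lemma is a limiting form of Feige's inequality, proved in~\cite{Fu}; see also the short proof in~\cite{MS}. We need the equality case as well, so we argue directly.

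\begin{lemma}\label{lem:tail}
Let $0<L<1$, and let $S\ge0$ be infinitely divisible with $\E S\le L$. Then $\Prob(S\ge1)\le1-e^{-L}$, with equality only if $S$ is Poisson with mean $L$.
\end{lemma}

\begin{proof}
First let $S$ be a finite sum of independent variables, the $i$th of which equals $x_i>0$ with probability $p_i<1$ and is zero otherwise. Put $\mu=-\sum_ix_i\log(1-p_i)$. For $y>0$ let $g=\Prob(S<y)$, $h=\E(y-S)_+$ and $\sigma=h/g$. We claim that
\begin{equation}\label{eq:sigma}
\sigma(1+\log g)\ge y-\mu .
\end{equation}
The left side is the minimum of $he^t-\sigma t$ over $t\ge0$.

The claim is clear for the empty sum. Add a variable with parameters $x,p$ to a sum with parameter $\mu'$. Use the indices $1$ and $2$ for the quantities of the old sum at $y$ and at $y-x$. Then $g=(1-p)g_1+pg_2$ and $h=(1-p)h_1+ph_2$.

Suppose that $y>x$ and $\sigma_2\ge\sigma_1$. Since $g_2\le g$, we have $\sigma\le(1-p)\sigma_1+p\sigma_2$. Averaging the two induction hypotheses gives $he^t-\sigma t\ge y-px-\mu'\ge y-\mu$ for all $t\ge0$.

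Otherwise, $a=g/g_1$ and $b=h/h_1$ satisfy $b\le a\le1$. So $\sigma=\sigma_1b/a$ lies between $\sigma_1(1+\log(b/a))$ and $\sigma_1$, and
\[
\sigma(1+\log g)\ge\sigma_1\bigl(1+\log(b/a)\bigr)+\sigma_1\log g=\sigma_1(1+\log g_1)+\sigma_1\log b .
\]
Here $b=1-pv$, where $v=1-h_2/h_1\le\min\{1,x/\sigma_1\}$ because $h_1-h_2\le xg_1$. By concavity, $\sigma_1\log b\ge\sigma_1v\log(1-p)\ge x\log(1-p)$. This proves~\eqref{eq:sigma}.

Now let $S$ be as in the lemma. Then $-\log\E e^{-zS}=\int x^{-1}(1-e^{-zx})\,d\vartheta(x)$ for a measure $\vartheta$ on $[0,\infty)$ of mass $\E S$, where the integrand is $z$ at $x=0$. Approximating $\vartheta$ by finitely many small atoms shows that $S$ is a limit in distribution of sums as above with $\mu=\E S$. Hence~\eqref{eq:sigma} holds for $S$ at each continuity point $y>L$. Letting $y\uparrow1$ gives $\sigma(1+\log g)\ge1-L$ at $y=1$. As $\sigma\le1$, we get $g\ge e^{-L}$.

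Equality forces $\sigma=1$, so $\Prob(S=0)=e^{-L}$ and $\Prob(0<S<1)=0$. Thus $S$ is compound Poisson with rate $L$ and all jumps at least $1$. Since $\E S\le L$, all jumps equal $1$.
\end{proof}

\section{Counting matchings}\label{sec:count}

On an ordered set $W$, a \emph{cover} consists of all $m$-sets meeting an initial segment, and a \emph{clique} consists of all $m$-sets inside an initial segment. Put $a_m(L)=1-(1-L/m)^m$. None of the constants in this section depends on $m$.

\begin{lemma}\label{lem:frac}
For every $\eta>0$ there exists $\tau>0$ such that, for every $\rho>0$, the following holds for some $C$. Let $|W|\ge Cm$ and $\eta\le L\le1-\eta$. Let $\cA$ be a shifted $m$-graph on $W$, and let $\cC_1$ be a cover and $\cC_2$ a clique on $W$. Suppose that
\begin{gather*}
|d(\cC_1)-a_m(L)|\le\tau,\qquad|d(\cC_2)-L^m|\le\tau,\\
d(\cA)\ge\max\{a_m(L),L^m\}-\tau,\qquad d(\cA\setminus\cC_i)\ge\eta\quad(i=1,2).
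\end{gather*}
Then some $\psi:\binom Wm\to[0,C]$ satisfies $\E\psi=1$, $\|\psi_1\|\le\rho$ and $\E[\psi\one_\cA]\ge L+\tau$.
\end{lemma}

\begin{proof}
Suppose not. For each large $j$ there are $\rho=\rho_j>0$ and a counterexample with $\tau=1/j$ and $C=j(1+1/\rho)^2$. We suppress the index $j$ and pass to subsequences freely. We may assume that $L\to L_0\in(0,1)$, and that $m$ is constant or tends to infinity.

Every $\psi$ with values in $[0,C]$ and mean $1$ satisfies $\E[\psi\one_\cA]-\|\psi_1\|/\rho\le L+\tau$. By the minimax theorem, there is a linear $X$ with $\E X=0$ and $\|X\|\le1/\rho$ such that $\E[\psi(\one_\cA-X)]\le L+\tau$ for all these $\psi$. Write the linear function $X+L+\tau$ as $y(A)=\sum_{v\in A}y_v$. Then
\begin{equation}\label{eq:cover}
\Prob(y(A)<\one_\cA(A))<1/C,
\end{equation}
since otherwise the normalized indicator of this event would be an admissible $\psi$. By Cauchy--Schwarz, the negative part of $y(A)$ has mean $o(1)$. So we may assume that $y(A)$ converges in distribution to some $S\ge0$ with $\E S\le L_0$. By~\eqref{eq:cover} and the Portmanteau theorem, $\Prob(S\ge1)\ge\limsup d(\cA)$.

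Choose $v_1,\dots,v_m\in W$ independently and uniformly, and let $S'=\sum_iy_{v_i}$. Extend $\{v_1,\dots,v_m\}$ at random to an $m$-set $A$, which is then uniform. By symmetry, $\E[S'\mid A]=y(A)$. Hence
\[
\E(S'-y(A))^2=\Var S'-\Var y(A)=\frac{m-1}{|W|-m}\|X\|^2=o(1),
\]
and $S'\to S$ in distribution too.

\smallskip\noindent
\emph{Case 1. $m\to\infty$.}
By Theorem~\ref{thm:array} and Lemma~\ref{lem:tail}, $S$ is Poisson with mean $L_0$, and $T'=\{v:3/4<y_v<2\}$ satisfies $m|T'|/|W|\to L_0$. Let $F$ be the event that some $v_i$ lies in $T'$. Then
\[
\Prob(F,\ S'<2/3)\le m\Prob(v_1\in T')\,\Prob(S'-y_{v_1}<-1/12)=o(1).
\]
Both $F$ and $\{y(A)\ge1/2\}$ have probability $1-e^{-L_0}+o(1)$, so they differ by an event of probability $o(1)$. By~\eqref{eq:cover}, the members of $\cA$ avoiding $T'$ have density $o(1)$.

\smallskip\noindent
\emph{Case 2. $m$ is constant.}
Since $\E|y_{v_1}-\E y_{v_1}|\le\E|S'-\E S'|=O(1)$, we may assume that $y_{v_1}$ converges in distribution to some $Y$. Then $S$ is a sum of $m$ independent copies of $Y$, so $Y\ge0$ and $\E Y\le L_0/m$. Thus $Y$ has one of the two laws in Theorem~\ref{thm:CSW}, with $x=L_0/m$. For the first law, $T'=\{v:y_v>1/2\}$ has the two properties found in Case~1. For the second law, $Q'=\{v:y_v>1/(2m)\}$ satisfies $|Q'|/|W|\to L_0$, and the members of $\cA$ not contained in $Q'$ have density $o(1)$.

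\smallskip
As $\cA$ is shifted, these conclusions persist when $T'$ or $Q'$ is replaced by the initial segment of the same size. The resulting cover or clique is nested with $\cC_1$ or $\cC_2$, respectively, and has the same limiting density. So $d(\cA\setminus\cC_i)=o(1)$ for some $i$, a contradiction.
\end{proof}

For an $m$-graph $\cA$, let $p_t(\cA)$ be the probability that $t$ uniformly random disjoint $m$-sets all belong to $\cA$. From now on, $\cC_1$ and $\cC_2$ are the families in~\eqref{eq:models}.

\begin{theorem}\label{thm:count}
For every $\eta>0$ there exist $\gamma>0$ and $K$ with the following property. Let $n\ge Km$ and $\eta\le m\ell/n\le1-\eta$. Let $\cA$ be a shifted $m$-graph on $[n]$ with $d(\cA)\ge d(\cC_i)-\gamma$ and $d(\cA\setminus\cC_i)\ge\eta$ for $i=1,2$. Then $p_t(\cA)\ge e^{-Kn/m}$ for all $t\le\ell+\gamma n/m$.
\end{theorem}

\begin{proof}
Put $q=n/m$ and $L=\ell/q$. Asymptotic notation refers to $q\to\infty$. Comparing products factor by factor gives
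\begin{equation}\label{eq:dens}
|d(\cC_1)-a_m(L)|\le\frac{2m}{n-m},\qquad|d(\cC_2)-L^m|\le mL^{m-1}\frac m{n-m},
\end{equation}
and both bounds are $o(1)$ since $mL^{m-1}\le1/\eta$. Take $\tau\le\eta$ from Lemma~\ref{lem:frac} for $\eta/2$, and then $C$ for $\rho=\tau^2/20$. Let $\gamma=\tau/4$ and $u=\lfloor(1-\tau/4)q\rfloor$.

We choose disjoint $m$-sets $A_1,\dots,A_u$ in turn. Let $W$ be the set of unused vertices. Call $W$ \emph{good} if each of the five families $\cA$, $\cC_1$, $\cC_2$, $\cA\setminus\cC_1$, $\cA\setminus\cC_2$ has density on $W$ within $\tau/2$ of its density on $[n]$. If $W$ is good, then Lemma~\ref{lem:frac} applies on $W$, and we draw the next set with the density $\psi$ that it provides. Otherwise we draw it uniformly.

Let $\varphi$ be the indicator of one of the five families on a good set $W$. Removing $A$ changes its density by $\Delta=\sK\varphi(A)-\E\varphi$. Here $\kappa\le5/(\tau q)$, and~\eqref{eq:kneser} gives
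\[
|\E[\psi\Delta]|\le\kappa\rho+\kappa^2\sqrt C,\qquad\E[\psi\Delta^2]\le C\kappa^2 .
\]
So, up to the first time that $W$ is not good, the total drift is at most $\tau/4+o(1)$ and the martingale part has variance $O(1/q)$. By Kolmogorov's inequality, $W$ stays good throughout with probability $1-o(1)$.

At a good step the chosen set lies in $\cA$ with probability at least $L+\tau$, and $(L+\tau)u\ge\ell+3\tau q/4-1$. Hence, with probability at least $1/2$, at least $t$ of the chosen sets lie in $\cA$. The law of $(A_1,\dots,A_u)$ is at most $C^u$ times the uniform law. Therefore $C^u\binom utp_t(\cA)\ge1/2$, which proves the theorem.
\end{proof}

The next lemma is the counterpart for sparse families.

\begin{lemma}\label{lem:sparse}
Consider a sequence of $m$-graphs $\cA$ on sets $U$, where $m\ge2$ and $q=|U|/m\to\infty$. Suppose that $f=d(\cA)>0$ and $d(\partial\cA)=o(1)$. If $t=O(fq)$, then $p_t(\cA)\ge(1-o(1))(f/2)^t$.
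\end{lemma}

\begin{proof}
Since $f\le d(\partial\cA)$, we have $t=o(q)$ and $\delta:=d(\partial\cA)+f^{1/4}=o(1)$. Call $W\subseteq U$ \emph{good} if $d_W(\cA)\ge f/2$ and $d_W(\partial\cA)\le\delta$. Start from $W=U$ and repeatedly remove a uniformly random member of $\cA$ inside $W$. Stop after $t$ steps or when $W$ is not good.

Let $W$ be good, and work on $\binom Wm$. Put $f'=d_W(\cA)\le\delta$, and write $X=(\one_\cA)_1$ as $\sum_{v\in A}x_v$. Then
\[
x_v=\frac{|W|-1}{|W|-m}\bigl(\Prob(A\in\cA\mid v\in A)-f'\bigr)=O(\delta),
\]
because the link of $v$ lies in $\partial\cA$. Hoeffding's comparison with sampling with replacement~\cite[Theorem 4]{Hoeffding} gives $\E X^4=O(\|X\|^4+\delta^2\|X\|^2)$. By H\"older's inequality, $\|X\|^2=\E[\one_\cA X]\le f'^{3/4}(\E X^4)^{1/4}$. Hence $r=\|X\|^2/f'\le1$ satisfies $r^3=O(f'+\delta^2)=o(1)$.

By~\eqref{eq:kneser} and Cauchy--Schwarz, the expected absolute change of $d_W(\cA)$ in one step is at most
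\[
\|\sK\one_\cA-f'\|/\sqrt{f'}\le\kappa\sqrt r+\kappa^2=o(1/q).
\]
Next, $d_W(\partial\cA)$ is the mean of $\varphi(A)=d_A(\partial\cA)$ over $A\in\binom Wm$. So its expected absolute change is at most $\|\sK\varphi-\E\varphi\|/\sqrt{f'}=O(1/(q\sqrt f))$. Over $t$ steps these bounds add up to $o(f)$ and $O(\sqrt f)$. By Markov's inequality, the process lasts $t$ steps with probability $1-o(1)$. Each complete outcome has probability at most $(2/f)^t$ times its uniform probability, and the lemma follows.
\end{proof}

\section{A completion lemma}\label{sec:complete}

In Sections~\ref{sec:complete}--\ref{sec:ext} we fix $0<\eps<1/2$ and consider a sequence of triples $(s,m,\ell)$ with $s\to\infty$, $m\ge1$ arbitrary and $1\le\ell\le(1-\eps)s$. For each triple, $k=m+1$, $n=ks-\ell$, and $H$ is a shifted extremal hypergraph. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

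Since $|H|\ge|P|$, the number of non-edges is at most $\sum_{r\le m}\binom nr\le2\binom nm\le s^{2m}$. Subsets of non-edges are non-edges, so every non-edge has size at most $2m\log_2s$.

Let $V\subseteq[n]$ with $|V|\ge\eps sm$. Suppose that $V$ contains at most $\Gamma\binom{|V|}{m-1}$ non-edges of size at least $k$, where $0<\Gamma=O(s)$. Let $g_j$ be the proportion of non-edges in $\binom V{m+j}$. The ratio $\binom{|V|}r/\binom{|V|}{r-1}$ is at least $\eps s/3$ for $r\le k$, and at least $\sqrt s$ for $r\le2m\log_2s$. Therefore, uniformly in $j\ge1$,
\begin{equation}\label{eq:g}
g_j=O\bigl(\Gamma s^{-2-(j-1)/2}\bigr).
\end{equation}

Order $V$ uniformly at random. Cut the ordering into $t$ \emph{blocks} of size $m$, then $s-t$ \emph{cores} of size $m-1$, and a remainder called the \emph{reservoir}. Let $E_t$ be the event that all blocks are edges of $H$, and assume that $\Prob(E_t)>0$.

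\begin{definition}
A number $\Lambda$ is \emph{admissible} if
\[
\E\Bigl[\prod_ih_i\Bigm|E_t\Bigr]\le\Lambda\prod_i\|h_i\|
\]
whenever the functions $h_i\ge0$ depend on disjoint sets of positions that avoid the blocks and have total size at most $|V|-\eps sm/2$.
\end{definition}

\begin{lemma}\label{lem:complete}
Let $\Lambda$ be admissible, and let $0\le D\le\eps s/10$ be an integer. Let $J$ be a set of cores, chosen as a function of the blocks and cores, such that the reservoir has at least $2|J|+D$ vertices. Let $\pi$ be the conditional probability, given $E_t$, that the cores in $J$ cannot be extended to disjoint edges by adding vertices of the reservoir.
\begin{enumerate}
\item[(i)] If $t=o(s)$, then $\pi=O(\Lambda\sqrt{\Gamma/s})$.
\item[(ii)] If $\Gamma\ge1$, then $\pi\le\Lambda e^{O(\Gamma)}\Gamma^{-D/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the blocks and cores, the order of the reservoir is uniform.

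(i) Give two reservoir vertices to each core in $J$. Then $\pi\le sg'$, where $g'$ is the conditional probability that $k$ fixed positions outside the blocks carry a non-edge. Take $b=\lfloor\eps s/4\rfloor$ disjoint $k$-sets of such positions, and let $Y$ count the non-edges on them. By~\eqref{eq:var} and~\eqref{eq:g},
\[
bg'=\E[Y\mid E_t]\le\Lambda\|Y\|\le\Lambda\sqrt{(bg_1)^2+2bg_1}=O(\Lambda\sqrt{\Gamma/s}).
\]

(ii) Treat the cores in $J$ in turn. Give the current core the next two reservoir vertices, and then give it extra vertices one at a time until it becomes an edge. Stop if a $(D+1)$st extra vertex is requested in total. In that case, let $j_i$ be the number of extra vertices requested by the $i$th core, so that $\sum_ij_i=D+1$.

Fix such a vector $(j_i)$. If it occurs, then each core with $j_i\ge1$ forms a non-edge with $j_i+1$ reservoir vertices. The positions of these vertices are disjoint and are determined by $J$ and $(j_i)$. As the reservoir is uniformly ordered, we may replace them by fixed positions. At most $2(D+1)m\le\eps sm/2$ positions are involved. So the vector occurs with conditional probability at most $\Lambda\prod_{i:j_i\ge1}\sqrt{g_{j_i}}$. With $\lambda=\Gamma^{1/5}=O(s^{1/5})$, summing over all vectors and using~\eqref{eq:g} gives
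\[
\pi\le\Lambda\lambda^{-D}\Bigl(1+\sum_{j\ge1}\lambda^j\sqrt{g_j}\Bigr)^s\le\Lambda\lambda^{-D}e^{O(\lambda\sqrt\Gamma)}.\qedhere
\]
\end{proof}

\section{Non-extremal case}\label{sec:nonext}

There are only $o(\binom nm)$ sets of size less than $m$. Hence $|H|\ge\max\{|P|,|P'|\}$ implies
\begin{equation}\label{eq:large}
d(H_m)\ge d(\cC_i)-o(1)\qquad(i=1,2).
\end{equation}

\begin{lemma}\label{lem:nonext}
We have $\min\{d(H_m\setminus\cC_1),\,d(H_m\setminus\cC_2)\}=o(1)$.
\end{lemma}

\begin{proof}
Suppose that both densities are at least a constant $\eta\in(0,\eps)$ along a subsequence. Put $\ell'=\max\{\ell,\lceil\eta n/(4m)\rceil\}$. We apply Theorem~\ref{thm:count} to $H_m$ with $\ell'$ and $\eta/4$. If $\ell'=\ell$, its hypotheses hold by~\eqref{eq:large} and $m\ell/n\le1-\eps$. If $\ell'>\ell$, they hold because $d(H_m)\ge\eta$, while the cover and the clique for $\ell'$ have density at most $\eta/3$.

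We obtain a constant $0<\gamma\le\eps/10$ such that $t=\ell+\lfloor\gamma s\rfloor$ satisfies $p_t(H_m)\ge e^{-O(s)}$. Use the random ordering of Section~\ref{sec:complete} with $V=[n]$ and $\Gamma=4s$. By Lemma~\ref{lem:BL}, the number $\Lambda=1/\Prob(E_t)=e^{O(s)}$ is admissible. Let $J$ be the set of all cores. The reservoir has $2(s-t)+D$ vertices, where $D=t-\ell$. By Lemma~\ref{lem:complete}(ii), $\pi\le e^{O(s)}s^{-D/5}=o(1)$. Thus the blocks and the extended cores form a matching of size $s$ for some ordering, a contradiction.
\end{proof}

\section{Extremal case}\label{sec:ext}

\begin{lemma}\label{lem:cover}
If $d(H_m\setminus\cC_1)=o(1)$, then $H=P$ for all large $s$.
\end{lemma}

\begin{proof}
Suppose that $H\ne P$ along a subsequence. Let $T=[\ell-1]$ and $U=[n]\setminus T$, so that
\[
N:=|U|=s(m-1)+2(s-\ell)+1\ge\eps sm .
\]
Let $\cA=H\cap\binom Um$ and $f=d_U(\cA)$. Since $\binom Nm\ge(1-m\ell/n)\binom nm\ge\eps\binom nm$, we have $f=o(1)$. Define
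\[
\Gamma=\frac{|H\setminus P|}{\binom N{m-1}}>0,\qquad\mu=\frac{|\cA|}{\binom N{m-1}}=\Theta(fs).
\]
For $1\le i\le\min\{\ell-1,m/2\}$, let $\cR_i=\{R\in\binom U{m-2i}:[i]\cup R\in H\}$. Let $z$ be the largest of the densities $d_U(\cR_i)$, with $z=0$ if there is no such $i$.

Each edge of $H\setminus P$ has the form $I\cup R$, where $I\subseteq T$, $R\subseteq U$ and $|R|\le m-2|I|$. Recall that $H$ is shifted and closed under supersets. So, for given $I$ and $|R|$, the possible sets $R$ have density at most $f$ if $I=\varnothing$, and at most $z$ otherwise. Also $\binom N{r-1}\le\binom Nr/(s-1)$ for $r\le m-1$. Hence
\begin{equation}\label{eq:gain}
\mu\le\Gamma\le2\mu+(1+o(1))z\sum_{i\ge1}\frac{(\ell-1)^i}{(s-1)^{2i-1}}\le2\mu+(1-\eps/2)z .
\end{equation}
In particular, $\Gamma=o(s)$.

For $v\in T$, call $\{B\in\binom U{m-1}:B\cup\{v\}\in H\}$ the \emph{link} of $v$, and let $\theta_v$ be its density. The links are nested and decrease with $v$. Since $|P\setminus H|\le|H\setminus P|$,
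\begin{equation}\label{eq:loss}
\sum_{v\in T}(1-\theta_v)\le\Gamma ,
\end{equation}
and Section~\ref{sec:complete} applies with $V=U$ and this $\Gamma$. We shall match vertices of $T$ to distinct cores in their links, using only the first $b=\lfloor(1-\eps/2)s\rfloor$ cores. These cores occupy at most $N-\eps sm/2$ positions.

We need a better admissible number than $1/\Prob(E_t)$. Let $c=\lfloor\eps s/2\rfloor\ge t$, and let $h_i$ be functions as in the definition. Extend the blocks to $c$ disjoint $m$-sets of positions on which no $h_i$ depends, and let $Z$ count the members of $\cA$ on them. For $\lambda>0$, symmetry and Lemma~\ref{lem:BL} give
\[
\lambda^t\binom ct\E\Bigl[\one_{E_t}\prod_ih_i\Bigr]\le\E\Bigl[(1+\lambda)^Z\prod_ih_i\Bigr]\le\bigl(1+(2\lambda+\lambda^2)f\bigr)^{c/2}\prod_i\|h_i\| .
\]
Thus the following number is admissible for every $\lambda>0$:
\begin{equation}\label{eq:Lambda}
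\Lambda=\Bigl(\frac t{\lambda c}\Bigr)^t\frac{e^{(\lambda+\lambda^2)cf}}{\Prob(E_t)} .
\end{equation}

\smallskip\noindent
\emph{Case 1. There is a constant $\delta>0$ with $\theta_v\ge\delta$ for all $v\in T$.}

Let $F$ be the event that, for some $1\le j<\ell$, the link of $\ell-j$ contains fewer than $j$ of the first $b$ cores. Outside $F$, all of $T$ can be matched greedily. If $j\le4\Gamma/\eps$, then $\theta_{\ell-j}b-j\ge\delta b/2$. If $j>4\Gamma/\eps$, then~\eqref{eq:loss} gives $\theta_{\ell-j}\ge1-\eps/4$, and so $\theta_{\ell-j}b-j\ge\eps s/5$. By Chebyshev's inequality, \eqref{eq:var} and~\eqref{eq:loss},
\[
\Prob(F)=O\Bigl(\frac1s\sum_{v\in T}(1-\theta_v)\Bigr)=O(\Gamma/s).
\]

We first show that $\mu=O(\Gamma/s)$. Assume that $\mu>0$, and take $t=1$. With $\lambda=\min\{\mu^{-1},\mu^{-1/2}\}$, formula~\eqref{eq:Lambda} gives $\Lambda^2=O(1+1/\mu)$. Outside $F$, match $T$ and let $J$ be the set of the $s-\ell$ unused cores. On $F$ let $J=\varnothing$. The reservoir has $2(s-\ell)$ vertices. As $\nu(H)<s$, on $E_1$ either $F$ occurs or the completion fails. So Lemma~\ref{lem:complete}(i) yields
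\[
1\le\Lambda\sqrt{\Prob(F)}+\pi=O\Bigl(\sqrt{(1+1/\mu)\Gamma/s}\Bigr).
\]
Since $\Gamma=o(s)$, this gives $\mu=O(\Gamma/s)$.

Next we bound $d_U(\cR_i)$. Cut a random ordering of $U$ into a set $R$ of size $m-2i$, then $s-1$ cores, and a reservoir, which has $2(s-\ell+i)$ vertices. Outside $F$, match $T\setminus[i]$ to cores and give two reservoir vertices to each of the other $s-\ell+i$ cores. If $R\in\cR_i$ and all these $k$-sets are edges, then together with $[i]\cup R$ we have $s$ disjoint edges. Therefore $d_U(\cR_i)\le\Prob(F)+sg_1=O(\Gamma/s)$, uniformly in $i$.

Now~\eqref{eq:gain} gives $\Gamma=O(\Gamma/s)$, which contradicts $\Gamma>0$.

\smallskip\noindent
\emph{Case 2. $\ell\ge2$ and $\theta_{\ell-1}=o(1)$.}

By~\eqref{eq:loss} we have $\Gamma\ge1-o(1)$, and then~\eqref{eq:gain} gives $\mu=\Theta(\Gamma)$. As $H$ is shifted, $\partial\cA$ lies in the link of $\ell-1$. Hence $d_U(\partial\cA)=o(1)$, which also forces $m\ge2$. Put $t=\lceil20\Gamma/\eps\rceil=\Theta(fs)$. By Lemma~\ref{lem:sparse} and~\eqref{eq:Lambda} with $\lambda=1$, some $\Lambda=e^{O(\Gamma)}$ is admissible.

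Discard the vertices $v\in T$ with $\theta_v<1-\eps/4$. By~\eqref{eq:loss}, their number $u$ is at most $4\Gamma/\eps$. Let $Y$ count those of the first $b$ cores that are missing from the link of some retained vertex. The links are nested, so each core is counted with probability at most $\eps/4$. If $Y\le b-\ell$, the retained vertices can be matched. By admissibility,
\[
\Prob(Y>b-\ell\mid E_t)\le2^{-(b-\ell)/2}\,\E[2^{Y/2}\mid E_t]\le2^{1-\eps s/4}\Lambda e^{\eps s/8}=o(1),
\]
since $\Lambda=e^{o(s)}$ and $\log2>1/2$.

When $Y\le b-\ell$, match the retained vertices and let $J$ be the set of the $s-t-(\ell-1-u)$ unused cores. Otherwise let $J=\varnothing$. The reservoir has $2(s-\ell)+1-t\ge2|J|+D$ vertices, where $D=t-1-2u$ satisfies $\Gamma\le D=o(s)$. If $\Gamma$ is bounded, then $\pi=o(1)$ by Lemma~\ref{lem:complete}(i). If $\Gamma\to\infty$, then $\pi\le e^{O(\Gamma)}\Gamma^{-\Gamma/5}=o(1)$ by Lemma~\ref{lem:complete}(ii). In both cases $H$ has a matching of size $s$, a contradiction.
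\end{proof}

Near the clique we use a local argument, in the spirit of the one of \L uczak and Mieczkowska~\cite{LM} for uniform hypergraphs.

\begin{lemma}\label{lem:clique}
Suppose that $m\ge2$, that $d(H_m\setminus\cC_2)=o(1)$, and that $d(H_m)$ is bounded away from zero. Then, for all large $s$, $H$ is isomorphic to $P'$, $\ell\ge3$ and $(\ell/s)^{m-1}\ge3/5$.
\end{lemma}

\begin{proof}
Let $L=m\ell/n\le\ell/s\le1-\eps$. We have $L^m\ge d(\cC_2)\ge d(H_m)-o(1)$. So $L$ is bounded away from zero, $\ell\to\infty$, and we may assume that $m$ is constant. By~\eqref{eq:dens} and~\eqref{eq:large}, $L^m\ge1-e^{-L}-o(1)\ge(1-1/e)L-o(1)$. Hence $L^{m-1}\ge3/5$.

By~\eqref{eq:large}, $H_m$ differs from $\cC_2=\binom Qm$ in $o(n^m)$ sets, where $Q=[m\ell-1]$. Since $|H|\ge|P'|$, only $o(n^m)$ sets of size $k$ are non-edges. Call $k-|A|$ the \emph{deficiency} of an edge $A$ of size at most $m$.

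\smallskip\noindent
\textbf{Claim.} \emph{Every matching of edges of size at most $m$ has total deficiency less than $\ell$.}

\smallskip\noindent
\emph{Proof of Claim.} A minimal counterexample has $r\le\ell$ edges and leaves at least $(s-r)k$ vertices uncovered. A set of $(s-r)k$ uncovered vertices has no partition into edges of size $k$. Averaging over partitions, as in~\cite{Kleitman}, at least a $1/(s-r)$ fraction of its $k$-subsets are non-edges. Since $s-r\ge\eps s$, this gives $\Omega(n^m)$ non-edges of size $k$, a contradiction.\hfill$\blacksquare$

\smallskip
Choose $\xi=o(1)$ with $\xi^2n\to\infty$ and $|H_m\triangle\cC_2|\le\xi^3n^m$. Let $R$ be the set of vertices that form an edge with at least $\xi n^{m-1}$ sets of $m-1$ other vertices of $Q$. Call a vertex of $Q$ \emph{typical} if it lies in at most $\xi n^{m-1}$ members of $\cC_2\setminus H$. Typical vertices belong to $R$, and all but $O(\xi^2n)$ vertices of $Q\cup R$ are typical.

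After deleting any $O(\xi^2n)$ vertices from $R$, the rest has a matching of $m$-edges that misses fewer than $m$ vertices. Indeed, we cover the atypical vertices greedily by edges whose other vertices are typical, and then apply Theorem~\ref{thm:DH}. By the Claim, $x=|Q|-|R|$ is therefore nonnegative, and $x=O(\xi^2n)$.

Let $\mathcal E$ be the family of edges of size at most $m$ outside $\binom Rm$. Each $A\in\mathcal E$ satisfies $m(k-|A|)-|A\cap R|\ge1$. So $x+1$ disjoint members of $\mathcal E$, together with a matching as above in the rest of $R$, would have total deficiency at least $\lfloor(|R|+x+1)/m\rfloor=\ell$. Thus $\nu(\mathcal E)\le x$.

By the definition of $R$, every vertex has degree at most $(1-L^{m-1}+o(1))\binom n{m-1}$ in $\mathcal E$. At most $x$ vertices have degree at least $\xi n^{m-1}$ in $\mathcal E$, since otherwise we find $x+1$ disjoint members greedily. A maximal matching of $\mathcal E$ has at most $mx$ vertices, and they meet every member of $\mathcal E$. Consequently,
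\[
|\mathcal E|\le\Bigl(\frac25+o(1)\Bigr)x\binom n{m-1},\qquad\text{whereas}\qquad\binom{|Q|}m-\binom{|R|}m\ge\Bigl(\frac35-o(1)\Bigr)x\binom n{m-1}.
\]
Now $|H|\ge|P'|$ forces $x=0$ and $\mathcal E=\varnothing$, and then $H$ is isomorphic to $P'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first show how to undo the shifts.

\begin{lemma}\label{lem:unshift}
Let $s$ be large, $\ell\le(1-\eps)s$ and $\nu(H')<s$. Suppose that $H=S_{ij}(H')$ is isomorphic to $P$, or that it is isomorphic to $P'$ and $\ell\ge3$. Then $H'$ is isomorphic to $H$.
\end{lemma}

\begin{proof}
Let $X$ be the set playing the role of $[\ell-1]$ or $[m\ell-1]$ in $H$. Let $\cR$ consist of the sets $R\subseteq[n]\setminus\{i,j\}$ such that exactly one of $R\cup\{i\}$ and $R\cup\{j\}$ lies in $H$. For each $R\in\cR$, exactly one of these two sets lies in $H'$, and $H'$ agrees with $H$ on all other sets. If $H'$ chooses the same vertex for all $R\in\cR$, we are done. So assume otherwise. Then exactly one of $i,j$ lies in $X$.

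In the case of $P$, the family $\cR$ consists of the sets with $|R|+|R\cap X|=m-1$. In the case of $P'$, it is $\binom{X\setminus\{i,j\}}{m-1}$. In both cases the graph joining disjoint members of $\cR$ is connected. For $P'$ it is a Kneser graph on more than $2(m-1)$ points. For $P$, the members avoiding $X$ form such a Kneser graph, and every other member is adjacent to one of them. So there are disjoint $R_1,R_2\in\cR$ with $R_1\cup\{i\},R_2\cup\{j\}\in H'$.

Cover the rest of $X$ by further disjoint $m$-sets. For $P$ let each have exactly one vertex in $X$, and for $P'$ let each lie inside $X$. These sets avoid $i$ and $j$, so they are edges of $H'$. The chosen edges have total deficiency exactly $\ell$. Hence the remaining vertices split into $(m+1)$-sets that complete a matching of size $s$ in $H'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1/2$. We claim that, for $s\ge s_0(\eps)$, every shifted extremal hypergraph $H$ satisfies one of the following:
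\begin{enumerate}
\item[(a)] $H=P$;
\item[(b)] $H$ is isomorphic to $P'$, $m\ge2$, $\ell\ge3$ and $(\ell/s)^{m-1}\ge3/5$.
\end{enumerate}
Otherwise there is a sequence of counterexamples with $s\to\infty$. By Lemma~\ref{lem:cover}, we may assume that $d(H_m\setminus\cC_1)$ is bounded away from zero. Then $d(H_m\setminus\cC_2)=o(1)$ by Lemma~\ref{lem:nonext}. Also $m\ge2$, because $\cC_1=\cC_2$ for $m=1$. So Lemma~\ref{lem:clique} gives (b), a contradiction.

Any extremal hypergraph becomes a shifted extremal hypergraph after finitely many shifts. By Lemma~\ref{lem:unshift}, it is isomorphic to the result, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.
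\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey, Correlation and Brascamp--Lieb inequalities for Markov semigroups, \emph{Int. Math. Res. Not.} (2011), 2177--2216.
\bibitem{CLZ} M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H os Matching Conjecture, arXiv:2608.19118.
\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss, An inequality of Hadamard type for permanents, \emph{Methods Appl. Anal.} 13 (2006), 1--17.
\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H os Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.
\bibitem{CW} C. Chi and Y. Wang, A solution to Frankl and Kupavskii's conjecture concerning Erd\H os--Kleitman matching problem, preprint, 2026.
\bibitem{DH} D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.} 23 (1981), 103--109.
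\bibitem{Erdos} P. Erd\H os, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.
\bibitem{Shift} P. Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, 81--110.
\bibitem{Frankl} P. Frankl, Improved bounds for Erd\H os' Matching Conjecture, \emph{J. Combin. Theory Ser. A} 120 (2013), 1068--1072.
\bibitem{FK} P. Frankl and A. Kupavskii, Families with no $s$ pairwise disjoint sets, \emph{J. London Math. Soc.} 95 (2017), 875--894.
\bibitem{FK34} P. Frankl and A. Kupavskii, Families of sets with no matchings of sizes 3 and 4, \emph{European J. Combin.} 75 (2019), 123--135.
\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.
\bibitem{GKLY} M. Guo, T. Kan, H. Lu and F. Yuan, Ore-degree conditions for hypergraph matchings, arXiv:2610.41787.
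\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{Kallenberg} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{Kleitman} D. J. Kleitman, Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint, \emph{J. Combin. Theory} 5 (1968), 157--163.
\bibitem{KS} A. Kupavskii and G. Sokolov, A complete solution of the Erd\H os--Kleitman matching problem for $n\le3s$, preprint, 2025.
\bibitem{Lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.
\bibitem{LM} T. \L uczak and K. Mieczkowska, On Erd\H os' extremal problem on matchings in hypergraphs, \emph{J. Combin. Theory Ser. A} 124 (2014), 178--194.
\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.
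\bibitem{Quinn} F. Quinn, Ph.D. thesis, Massachusetts Institute of Technology, 1986.
\bibitem{VT} N. Vlassis and P. S. Thomas, An exact distribution-free test for means of nonnegative random variables, arXiv:2607.08415.
\end{thebibliography}
\end{document}
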